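\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\sabs}{\sigma_{\rm abs}}

\title{Black hole decay to all orders in the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the low energy absorption cross section of hypermultiplet scalars by near-BPS black holes in four dimensions, for general charges and to all orders in the derivative expansion of an off-shell $\CN=2$ effective action. The result is $\sabs=2G_N(p^I\pa_{p^I}+q_I\pa_{q_I})S$, where $S(p,q)$ is the Wald entropy. The same quantity fixes the leading grey-body factor of every partial wave. For black holes that descend from a black string, we derive $\sabs$ independently from the Ward identities of the $(0,4)$ superconformal field theory, in the form $\sabs=4G_NS\,c_R/c_L$. The two calculations agree. They replace the relation $\sabs=4G_NS$ reported by Kuperstein and Murthy at first subleading order, whose gravitational derivation contains a sign error.
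\end{abstract}

\section{Introduction and summary}

The Hawking rate is one of the few dynamical properties of a black hole that string theory computes in two independent ways. In two-derivative gravity, the zero frequency absorption cross section $\sabs$ of a massless scalar is the horizon area \cite{DGM}, and the brane description gives the same answer \cite{branes}. Once higher derivative terms are included, the area depends on the choice of field variables while the cross section does not. One would like to know which function of the charges it becomes.

Kuperstein and Murthy \cite{KM} studied this question at order $\alpha'$ for a torus modulus scattering off the three- and four-charge black holes of the heterotic string. They obtained $\sabs=4G_NS$, with $S$ the Wald entropy. They asked whether there is a formula valid to all orders, whether it extends beyond the Cardy limit, and whether $(0,4)$ supersymmetry protects the microscopic rate.

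Moura \cite{Moura} later considered external test scalars, assumed to be minimally coupled in a chosen frame. Their cross section is the area in that frame and generally differs from $4G_NS$. On the basis of \cite{KM}, he proposed that the non-minimal couplings of true string fields restore $\sabs=4G_NS$. More recent work treats the quantum fluctuations of the throat \cite{quantum}, taking the classical cross section as an input.

We answer the three questions of \cite{KM}. For the class of effective actions specified in \S\ref{action}, and for general charges $(p^I,q_I)$, we find
\begin{equation}\label{main}
\boxed{\;\sabs=2G_N\Big(p^I\frac{\pa}{\pa p^I}+q_I\frac{\pa}{\pa q_I}\Big)S(p,q)\;}
\end{equation}
This equals $4G_NS$ when the entropy is homogeneous of degree two, as it is in the two-derivative theory. For the black holes of \cite{KM}, the two expressions differ already at order $\alpha'$.

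\subsection{The macroscopic calculation}

Higher derivative terms affect low energy absorption through an effective kinetic coefficient at the horizon \cite{CCPV,Paulos}. Evaluating this coefficient directly requires the full Lagrangian, which is known only to low orders. We determine it without knowing the couplings of the scalar.

The spatial metric of a BPS black hole is conformal to flat $\mathbb R^3$. A hypermultiplet scalar that depends holomorphically on $x^1+ix^2$ preserves some supersymmetry, and we show that it solves the exact linearized field equation. Rotating and superposing these solutions gives every harmonic function. The conserved Wronskian of two such functions then equates the kinetic coefficient at the horizon to its value at infinity.

The cross section is therefore the area in the frame where the hypermultiplet compensator is constant. This area is $4\pi G_N|Z|^2$, with $Z$ the corrected attractor central charge \cite{CdWM,CdWKM}, and it can be rewritten as \eqref{main}. The value $4\pi G_N|Z|^2$ appears in \cite{Moura} for a minimally coupled test field. What we prove is that supersymmetric non-minimal couplings cannot change it.

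\subsection{The microscopic calculation}

A modulus couples to a marginal operator on the effective string. Conformal symmetry fixes the thermal two-point function of this operator up to its normalization, the Zamolodchikov metric. We fix that normalization by comparing two expressions for the curvature of the bundle of supercharges over moduli space. It is proportional to the central charge $c_R$ of the supersymmetric sector, whereas the BPS entropy is carried by the other sector. As a result
\begin{equation}\label{mainmicro}
\sabs=4G_N\Big(\frac{c_R}{c_L}\,S_L+S_R\Big)\,,
\end{equation}
where $S_{L,R}$ are the entropies of the two sectors. This derivation makes no use of an off-shell action.

\subsection{String theory setup}

Our main examples are those of \cite{KM}. In the heterotic frame they carry momentum $Q_1$, winding $Q_5$, five-brane charge $n$ and, in four dimensions, Kaluza-Klein monopole charge $K$. At string tree level, both calculations give
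\begin{equation}\label{het}
\sabs^{4d}=8\pi G_N\sqrt{Q_1Q_5}\;\frac{nK+2}{\sqrt{nK+4}}\,,\qquad
\sabs^{5d}=8\pi G_N\sqrt{Q_1Q_5}\;\frac{n+1}{\sqrt{n+3}}\,.
\end{equation}
We confirm the first correction by a third calculation, which starts from the ten-dimensional action used in \cite{KM}.

The gravitational analysis is classical throughout. It includes all orders of a local effective action, but no loops of massless fields.

\subsection*{Organization of the paper}

In \S\ref{bh} we specify the actions and solutions, and express the horizon radius through the entropy. In \S\ref{macro} we derive \eqref{main} and its extension to all partial waves, and compare with \cite{KM}. In \S\ref{micro} we derive \eqref{mainmicro} together with its frequency dependence. In \S\ref{disc} we discuss the limits of these results.

\section{Black holes in higher derivative supergravity}\label{bh}

\subsection{The effective action and its BPS solutions}\label{action}

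We use off-shell $\CN=2$ conformal supergravity, with the Weyl multiplet, abelian vector multiplets $X^I$ and a compensating tensor multiplet \cite{dWPVP,dWS}. The scattered hypermultiplet is described by a second tensor multiplet, which we call the probe.

A tensor multiplet contains an $SU(2)_R$ triplet $L^{ij}$, also written as a real vector $\vec L$, a doublet of spinors $\varphi^i$, a complex auxiliary scalar $G$, and a two-form with dual field strength $E^\mu$. We need two of its transformation rules \cite{dWS}:
\begin{equation}\label{rules}
\begin{aligned}
\delta L_{ij}&=2\bar\epsilon_{(i}\varphi_{j)}+2\varepsilon_{ik}\varepsilon_{jl}\,\bar\epsilon^{(k}\varphi^{l)}\,,\\
\delta\varphi^i&=\gamma^\mu D_\mu L^{ij}\epsilon_j+\varepsilon^{ij}\gamma^\mu E_\mu\epsilon_j-G\epsilon^i+2L^{ij}\eta_j\,.
\end{aligned}
\end{equation}
Here $\epsilon$ and $\eta$ are the parameters of $Q$- and $S$-supersymmetry. Since the algebra closes off shell, these rules do not depend on the action.

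We consider actions of the form
\begin{equation}\label{I}
I=I_F+I_{\rm comp}+I_D+I_{\rm probe}\,,
\end{equation}
treated order by order in derivatives. The four terms are as follows.
\begin{enumerate}
\item $I_F$ is the chiral integral of an arbitrary prepotential $F$, which depends on the $X^I$ and on the square of the Weyl multiplet.
\item $I_{\rm comp}$ is the two-derivative action of the compensator $\vec L_0$.
\item $I_D$ is any sum of full superspace integrals of local covariant functions of the Weyl and vector multiplets. It may also contain any invariant that vanishes, together with its first variation, on fully supersymmetric configurations. The invariants treated in \cite{dWKvZ,BdWL} have this property.
\item $I_{\rm probe}$ is \emph{any} local supersymmetric action that is even in the probe multiplet and contains its usual kinetic term. It may couple the probe to all other multiplets, with any number of derivatives.
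\end{enumerate}
We choose the gauge in which $\vec L_0$ is constant and points along the third axis. Its length sets $1/G_N$. Rotations about this axis form an unbroken $U(1)\subset SU(2)_R$.

By a BPS black hole we mean a static, spherically symmetric, $U(1)$ invariant solution, with vanishing probe, of the form found in \cite{CdWKM}. Its $SU(2)_R$ connection vanishes and its metric is
\begin{equation}\label{metric}
ds^2=-e^{2g(r)}dt^2+e^{-2g(r)}d\vec x^{\,2}\,,\qquad r=|\vec x|\,.
\end{equation}
There are four Killing spinors, with $\eta=0$. Regard the doublet of two-component spinors $\epsilon_j$ as a $2\times2$ matrix. In the Cartesian frame, the Killing spinors are a fixed scalar function times a constant matrix $\xi$, which is a real multiple of an element of $SU(2)$.

These properties express the vanishing of the off-shell fermion variations. The Lagrangian determines the radial profiles, which we shall not need. We use only that the solution approaches flat space as $r\to\infty$, and the fully supersymmetric $AdS_2\times S^2$ as $r\to0$:
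\begin{equation}
e^{2g}\simeq r^2/\rho^2\,.
\end{equation}
Both factors have radius $\rho$.

A near-BPS black hole of temperature $T_H$ approaches this solution as $T_H\to0$ at fixed $r$. At fixed $r/T_H$ it approaches the throat
\begin{equation}\label{throat}
ds^2=-\frac{r^2-r_0^2}{\rho^2}\,dt^2+\frac{\rho^2\,dr^2}{r^2-r_0^2}+\rho^2d\Omega^2\,,\qquad \kappa\equiv2\pi T_H=\frac{r_0}{\rho^2}\,,
\end{equation}
which is locally the same $AdS_2\times S^2$ background.

\subsection{Stringy corrections to the horizon}\label{horizon}

For $I_D=0$ the horizon was determined in \cite{CdWM,CdWKM}. In rescaled variables the prepotential obeys $F(\lambda Y,\lambda^2\Upsilon)=\lambda^2F(Y,\Upsilon)$, and the attractor equations are
\begin{equation}\label{attr}
Y^I-\bar Y^I=ip^I\,,\qquad F_I-\bar F_I=iq_I\,,\qquad \Upsilon=-64\,.
\end{equation}
The radius and the Wald entropy are
\begin{equation}\label{radius}
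\frac{\rho^2}{G_N}=|Z|^2\equiv p^IF_I-q_IY^I\,,\qquad S=\pi|Z|^2+4\pi\,{\rm Im}(\Upsilon F_\Upsilon)\,.
\end{equation}

We need to know that $I_D$ changes neither the entropy nor the radius. For invariants with vanishing first variation this is immediate. For a general full superspace integral we argue as follows.

The Weyl and vector multiplets, taken without the compensator, admit a larger family of fully supersymmetric $AdS_2\times S^2$ configurations \cite{BdWL,BIL}. In this family the auxiliary scalar $D$ of the Weyl multiplet is a free constant and the two radii differ. In the conventions of \cite{BdWL} the curvature scalar is $\CR=-12D$, see eq.~(2.26) there. At fixed $p^I$, we label the family by the electric fields $e^I$, the sphere radius $\rho$ and $d=\rho^2D$. The horizon lies at $d=0$.

On this family every scalar superfield of weight zero built from these multiplets is constant \cite{BdWL}. The full superspace integral of a constant vanishes, since its chiral projection does. Hence the full superspace terms vanish along the whole family, including at $d\neq0$.

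Now restrict the entropy function $\CE$ \cite{Sen} to the family, keeping $\vec L_0$ constant and the other compensator fields zero. The contribution of $I_F$ is independent of $\rho$ by Weyl invariance. The compensator Lagrangian is a non-zero multiple of $|\vec L_0|(\frac13\CR+D)=-3|\vec L_0|D$ \cite{dWPVP,dWS}. Therefore
\begin{equation}
\CE=\CE_0(e;p,q)+d\,\Big[\CE_1(e;p)+b\,\frac{\rho^2}{G_N}\Big]+O(d^2)\,,
\end{equation}
where $b\neq0$ is a number and $\CE_{0,1}$ do not depend on $I_D$.

The horizon is a stationary point of the full entropy function, and so also of this restriction. Stationarity in $e^I$ fixes the electric fields and the entropy. Stationarity in $d$ then fixes $\rho^2$ uniquely. These conditions are the same as for $I_D=0$, so \eqref{attr} and \eqref{radius} hold for the whole class \eqref{I}.

To express $|Z|^2$ through the entropy, we use the function \cite{CdWKM2}
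\begin{equation}
\Sigma=-i(\bar Y^IF_I-Y^I\bar F_I)+4\,{\rm Im}(\Upsilon F_\Upsilon)-q_I(Y^I+\bar Y^I)+p^I(F_I+\bar F_I)\,.
\end{equation}
The homogeneity relation $Y^IF_{IJ}+2\Upsilon F_{\Upsilon J}=F_J$ gives
\begin{equation}
\frac{\pa\Sigma}{\pa Y^J}=i(Y^I-\bar Y^I-ip^I)F_{IJ}-i(F_J-\bar F_J-iq_J)\,.
\end{equation}
Thus $\Sigma$ is stationary on \eqref{attr}, where $\pi\Sigma=S$. Only its explicit dependence on the charges contributes to derivatives of $S$, and we obtain
\begin{equation}\label{euler}
\Big(p^I\frac{\pa}{\pa p^I}+q_I\frac{\pa}{\pa q_I}\Big)S=2\pi\,{\rm Re}\,(p^IF_I-q_IY^I)=\frac{2\pi\rho^2}{G_N}\,.
\end{equation}

\section{The scattering cross section and decay rate}\label{macro}

\subsection{The two-derivative result}\label{classical}

We first recall the matching calculation \cite{PageUnruh} for a scalar obeying $\Box\psi=0$. Write $\psi=e^{-i\omega t}Y_{\ell m}\,u(r)$, and take $\omega$ and $T_H$ to zero at fixed ratio.

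In the throat \eqref{throat}, the ingoing solution with unit modulus at the horizon is
\begin{equation}\label{ingoing}
u=\Big(\frac{r+r_0}{r-r_0}\Big)^{i\omega/2\kappa}\,{}_2F_1\Big(-\ell,\ell+1;1-\frac{i\omega}{\kappa};\frac{r_0-r}{2r_0}\Big)\,.
\end{equation}
For $r\gg r_0$ and $r\gg\omega\rho^2$ it behaves as
\begin{equation}
u\simeq B_\ell\,r^\ell\,,\qquad B_\ell=\frac{(2\ell-1)!!}{\rho^{2\ell}\prod_{k=1}^{\ell}(k\kappa-i\omega)}\,.
\end{equation}
At fixed $r$ we may set $\omega=T_H=0$. The equation is then the flat Laplace equation, and $u$ continues as $B_\ell r^\ell$. For $r\sim1/\omega$ it matches a multiple of the spherical Bessel function $j_\ell(\omega r)$, which starts as $(\omega r)^\ell/(2\ell+1)!!$.

A plane wave of unit amplitude contains the term $i^\ell(2\ell+1)j_\ell P_\ell(\cos\theta)$. The coefficient of $P_\ell$ at the horizon therefore has modulus $(2\ell+1)\omega^\ell/[(2\ell+1)!!\,|B_\ell|]$. Dividing the horizon flux by the incident flux gives
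\begin{equation}\label{partial}
\sigma_\ell=4\pi\rho^2\,\frac{(2\ell+1)\,(\omega\rho^2)^{2\ell}}{[(2\ell-1)!!\,(2\ell+1)!!]^2}\,\prod_{k=1}^{\ell}\big(\omega^2+4\pi^2k^2T_H^2\big)\,,
\end{equation}
up to relative corrections that vanish in the limit. The decay rate follows by detailed balance.

This calculation used three facts: the equation in the throat, the static solution $r^\ell$, and the normalization of the flux in the throat relative to infinity. We now show that all three survive in the theory \eqref{I}.

\subsection{Exact static solutions}\label{static}

Since the action is even in the probe, the probe does not mix linearly with other multiplets. Among its bosonic components, only
\begin{equation}
\psi=L^1-iL^2
\end{equation}
and its conjugate are charged under the unbroken $U(1)$. The bosonic quadratic action is therefore
\begin{equation}\label{quad}
-\int d^4x\sqrt{-g}\;\bar\psi\,\CP\psi\;+\;\big(\text{terms quadratic in }L^3,\ G,\ \bar G\text{ and the two-form}\big)\,.
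\end{equation}
Here $\CP$ is a formally self-adjoint operator, built covariantly from the background. It has finite order at each order of the derivative expansion. We claim:

\medskip
\noindent\emph{On a BPS black hole, $\CP\psi=0$ for every time-independent $\psi$ that is harmonic on the flat base, whatever the couplings in $I_{\rm probe}$.}
\medskip

The proof combines the supersymmetric hypermultiplet profiles known from two-derivative supergravity \cite{HMO} with a Killing spinor identity in the sense of \cite{KO}.

Take a static probe configuration with $G=E_\mu=0$. On chiral spinors $\gamma^0\gamma^p$ acts as the Pauli matrix $\sigma_p$, up to a sign. By \eqref{rules}, $\delta\varphi$ is then proportional to $\pa_pL^x\,\sigma_p\,\xi\,\sigma_x$. For the Killing spinor $\xi=1$ this is
\begin{equation}
\vec\nabla\cdot\vec L+i\,\vec\sigma\cdot(\vec\nabla\times\vec L)\,.
\end{equation}
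By the Cauchy-Riemann equations, it vanishes for
\begin{equation}\label{holo}
L^3=0\,,\qquad \psi=f(x^1+ix^2)\,,\qquad f\ \text{holomorphic}.
\end{equation}

The probe transforms linearly, and does not appear in the transformations of the other multiplets. The Killing spinor leaves the background fixed. Hence the full quadratic action of the probe, including fermions, is invariant under this supersymmetry.

Evaluate its variation on \eqref{holo} together with an arbitrary $\varphi$ of compact support. The fermionic action does not contribute, because $\delta\varphi=0$. The variations of $G$ and of the two-form do not contribute, because by \eqref{quad} their field equations are already satisfied. If $\mathsf E^{ij}$ denotes the variational derivative with respect to $L_{ij}$, what remains is
\begin{equation}
\int d^4x\;\mathsf E^{ij}\,\bar\epsilon_i\varphi_j+{\rm c.c.}=0\qquad\text{for all }\varphi\,.
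\end{equation}
Thus $\mathsf E^{ij}\epsilon_i=0$. The matrix $\xi$ is invertible, so $\mathsf E^{ij}=0$, and \eqref{holo} solves $\CP\psi=0$.

In particular $\CP$ annihilates $(x^1+ix^2)^\ell$. It commutes with spatial rotations, and the homogeneous harmonic polynomials of degree $\ell$ form an irreducible representation. It therefore annihilates all harmonic polynomials. Finally, at each order the value of $\CP\psi$ at a point depends only on a Taylor polynomial of $\psi$ there. Taylor polynomials of a harmonic function are harmonic, which proves the claim.

\subsection{Stringy corrections to the cross section}\label{corr}

On the mode $e^{-i\omega t}Y_{\ell m}u(r)$, the operator $\sqrt{-g}\,\CP/\sin\theta$ reduces to an ordinary differential operator $P$. For real $\omega$, self-adjointness defines a unique local Wronskian $W$ by
\begin{equation}
\overline{Pu_1}\;u_2-\bar u_1\,Pu_2=\pa_rW(u_1,u_2)\,.
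\end{equation}
It is independent of $r$ on solutions, and $W(u,u)$ measures the flux. Let $W_0$ be the Wronskian of $-\Box$. In the metric \eqref{metric}, $W_0=r^2(\bar u_1u_2'-\bar u_1'u_2)$.

In flat space, Poincar\'e invariance makes $\CP$ a series in $\Box$. The same is true in $AdS_2\times S^2$ at fixed $\ell$, since an invariant differential operator on scalars in $AdS_2$ is a polynomial in the Laplacian. Neither series has a constant term, because both $\CP$ and $\Box$ annihilate $r^\ell Y_{\ell m}$. Normalizing $\psi$ at infinity, we have
\begin{equation}\label{ends}
\CP=-\Box+O(\Box^2)\quad\text{at infinity},\qquad \CP=-\zeta_\ell\,\Box+O(\Box^2)\quad\text{in the throat},
\end{equation}
for some constants $\zeta_\ell$.

The Wronskian of $-\Box^k$ is $\sum_{j=0}^{k-1}W_0(\Box^ju_1,\Box^{k-1-j}u_2)$. For $k\geq2$ it vanishes on solutions of $\Box\psi=0$. On such solutions, therefore, $W=W_0$ in flat space and $W=\zeta_\ell W_0$ in the throat.

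By \S\ref{static}, $u_1=r^{-\ell-1}$ and $u_2=r^\ell$ are exact static solutions on the whole black hole. They have $W_0(u_1,u_2)=2\ell+1$. We evaluate the constant $W(u_1,u_2)$ at the two ends.

As $r\to0$, $W$ is $r$ times a bilinear in $(r\pa_r)^ju_{1,2}$. Its coefficients are built from orthonormal components of background tensors, which tend to their $AdS_2\times S^2$ values. Since $ru_1u_2=1$, the limit is the throat value $\zeta_\ell(2\ell+1)$.

As $r\to\infty$, a term of $W$ with a total of $j$ derivatives on $u_1,u_2$ scales as $r^{1-j}$ times its coefficient. Terms with $j\geq2$ vanish. So do those with $j=0$, whose coefficient is a vector built from the background and hence $O(r^{-2})$. The terms with $j=1$ tend to the flat space value $2\ell+1$.

Comparing the two limits gives
\begin{equation}\label{zeta}
\zeta_\ell=1\qquad\text{for all }\ell\,.
\end{equation}

We can now repeat \S\ref{classical}. Order by order in the derivative expansion the radial equation has two solutions, which deform those of the second order equation. By \eqref{ends}, the ingoing solution in the throat is still \eqref{ingoing}, and the solutions far away are still Bessel functions. By \S\ref{static}, the solution that connects them is exactly $r^\ell$. By \eqref{zeta}, the flux is unchanged.

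Hence \eqref{partial} holds to all orders and for every partial wave, with $\rho$ given by \eqref{euler}. The term $\ell=0$ is $\sabs=4\pi\rho^2$, which proves \eqref{main}.

Part of this argument holds without supersymmetry. If a constant $\psi$ solves the exact equation, the $s$-wave matching gives
\begin{equation}\label{swave}
\sabs=\zeta_0A_H
\end{equation}
in any dimension, with $A_H$ the horizon area. This is the horizon formula underlying the method of \cite{Paulos,KM}. The combination $\zeta_0A_H/G_N$ is proportional to the kinetic coefficient of the modulus after reduction to $AdS_2$, so it depends only on the throat.

\subsection{The heterotic black holes}\label{heterotic}

Consider the heterotic string on $T^4\times T^2$, truncated to an $\CN=2$ theory in which the $T^4$ moduli lie in twenty hypermultiplets. At tree level the action has an $O(4,20;\mathbb R)$ symmetry \cite{HS}. Its compact subgroup forbids linear mixing of these moduli and gives them all the same cross section. Its other generators act as shifts on the quadratic action, so one scalar in each multiplet can be dualized to a two-form. We assume that the resulting action has an off-shell form \eqref{I}.

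The entropy of the four-charge black hole is $S=2\pi\sqrt{Q_1Q_5(nK+4)}$ \cite{Sen}. Equation \eqref{main} gives
\begin{equation}\label{ratio}
\sabs^{4d}=2G_NS\Big(1+\frac{nK}{nK+4}\Big)=4G_NS\;\frac{nK+2}{nK+4}\,.
\end{equation}
The five-dimensional black hole has the same ten-dimensional throat as the one with $K=1$, and $n_{5d}=n_{4d}+1$ \cite{CM,KM}. By \eqref{swave} it has the same value of $\sabs/G_N$. This gives both formulas in \eqref{het}.

The result does not require a Cardy limit. If the prepotential includes the five-brane instantons, the Wald entropy for electric and magnetic charge vectors $Q,P$ is the extremum over $\tau=\tau_1+i\tau_2$ of \cite{CdWKM2,Sen}
\begin{equation}
\frac{\pi}{2\tau_2}|Q-\tau P|^2-\log|\eta(\tau)|^{48}\,.
\end{equation}
The first term is quadratic in the charges and the second does not contain them. For an action \eqref{I} with this prepotential, we obtain
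\begin{equation}
\sabs=2\pi G_N\,\frac{|Q-\tau P|^2}{\tau_2}\,\bigg|_{\rm extremum}\,.
\end{equation}

\subsection{A direct check at order $\alpha'$}\label{check}

Put $N=nK$ and $S_0=2\pi\sqrt{Q_1Q_5N}$. Equation \eqref{ratio} predicts $\sabs^{4d}=4G_NS_0[1+O(N^{-2})]$, whereas \cite{KM} found $4G_NS_0(1+2/N)$. We redo their calculation, with their action and background.

Take the metric on two of the torus directions to be $e^{\psi}dy_1^2+e^{-\psi}dy_2^2$, with $\psi$ real. To linear order this is the perturbation $\delta g_{67}=\psi$, rotated by $45^\circ$. In an orthonormal frame, the curvature components linear in $\psi$ are $\CR_{\mu i\nu i}=\mp\frac12\nabla_\mu\nabla_\nu\psi$ for $i=1,2$. To second order,
\begin{equation}\label{dR}
\delta\CR=-\tfrac12(\pa\psi)^2\,,\qquad \delta(\CR_{klmn}\CR^{klmn})=2(\nabla_\mu\nabla_\nu\psi)^2\,.
\end{equation}
Here we use the convention in which spheres have positive curvature.

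As noted in \cite{KM}, the terms containing the three-form, including the Chern-Simons term, do not contribute. What remains is $e^{-2\Phi}(\CR+\frac{\alpha'}8\CR_{klmn}\CR^{klmn})$. The dilaton is constant in the throat, so integration by parts gives
\begin{equation}\label{L2}
e^{-2\Phi}\Big[-\frac12\Big(g^{\mu\nu}+\frac{\alpha'}2\CR^{\mu\nu}\Big)\pa_\mu\psi\,\pa_\nu\psi+\frac{\alpha'}4(\Box\psi)^2\Big]\,.
\end{equation}
At leading order the throat is locally $AdS_3\times S^3$, with both squared radii equal to $\alpha'N$. Along $AdS_3$ we have $\CR_{\mu\nu}=-2g_{\mu\nu}/(\alpha'N)$, and so in these field variables
\begin{equation}
\zeta_0=1-\frac1N\,.
\end{equation}

The corrected background is given in \S2.2 of \cite{KM}, following \cite{SS}. In their notation the squared radii $v_1,v_2$ of $AdS_2$ and $S^2$, and the four-dimensional dilaton $u_S$, are
\begin{equation}
v_1=4N\Big(1+\frac1N\Big),\qquad v_2=4N\Big(1+\frac3N\Big),\qquad u_S=\sqrt{\frac{Q_1Q_5}{N}}\Big(1-\frac2N\Big).
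\end{equation}
The Einstein frame area is $A_H=2\pi G_Nv_2u_S=4G_NS_0(1+1/N)$. Equation \eqref{swave} then gives
\begin{equation}
\sabs^{4d}=4G_NS_0\,\big[1+O(N^{-2})\big]\,,
\end{equation}
as predicted. With the shift of $n$, the five-dimensional correction factor is $1-1/(2n)$, in agreement with \eqref{het}. The value in \cite{KM} is $1+3/(2n)$.

The discrepancy comes from the expansion of $\delta\CR$ in \S3.3 of \cite{KM}. There the squared time derivative of $\psi$ has a negative coefficient, whereas \eqref{dR} and positivity of the kinetic energy require a positive one. Their expansion of the Riemann-squared term has the correct sign. Restoring the relative sign changes their factor $1+1/N$ into our $\zeta_0$.

The higher partial waves test this sign. Along $S^3$ the kinetic coefficient in \eqref{L2} is $1+1/N$. The $AdS_2$ dimension $\Delta$ of the mode with spin $\ell$ therefore obeys
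\begin{equation}
\Delta(\Delta-1)=\ell(\ell+1)\,\frac{(1+1/N)\,v_1}{(1-1/N)\,v_2}=\ell(\ell+1)\big[1+O(N^{-2})\big]\,.
\end{equation}
This is the value $\Delta=\ell+1$ required by \eqref{ends}. With the opposite sign it would be shifted at order $1/N$.

\section{The microscopic decay rate}\label{micro}

\subsection{The conformal field theory and its moduli}

Suppose that the black hole is a string wrapped on a circle of length $\mathsf L$, in a vacuum with eight supercharges. We normalize the hypermultiplet metric $\gamma_{ab}$ by the bulk Lagrangian
\begin{equation}\label{bulk}
\frac1{16\pi G_N}\big(\CR-\gamma_{ab}\,\pa\psi^a\cdot\pa\psi^b\big)\,.
\end{equation}
We make three assumptions about the string.
\begin{enumerate}
\item Apart from its centre of mass, it is described at low energies by a unitary SCFT with the small $(0,4)$ algebra and central charges $c_L,c_R$.
\item The $\psi^a$ are exactly marginal couplings that preserve this algebra. They enter the action as $\int d^2x\,\psi^aO_a$.
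\item When the moduli vary adiabatically, the supercurrents are transported by the same $SU(2)_R$ connection as the spacetime supersymmetries from which they descend.
\end{enumerate}
The $SU(2)_R$ in the last assumption is the outer automorphism of the algebra. The $SU(2)$ currents inside the algebra generate spatial rotations.

The quantity we need is the Zamolodchikov metric,
\begin{equation}
\langle O_a(z)\,O_b(0)\rangle=\frac{C_{ab}}{|z|^4}\,.
\end{equation}
Its role in the D1-D5 decay rate was explained in \cite{DMW}. In $(2,2)$ theories it is known to be proportional to the curvature of the supercurrents \cite{Distler,dBMPV}. We derive the $(0,4)$ version of that relation, treating the curvature as a Berry curvature as in \cite{BNP}.

\subsection{The normalization of the coupling}

We take the right movers to be holomorphic. Let $\CG^\mu$, $\mu=1,\dots,4$, be the real supercurrents, normalized so that the states $|\mu\rangle=\CG^\mu_{-3/2}|0\rangle$ have squared norm $2c_R/3$.

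The operators $O_a$ are the top components of short multiplets whose primaries have right-moving weight $\frac12$ and spin $\frac12$. Under the global superconformal algebra, each multiplet transforms like the fermions and currents of a free $T^4$ model. Writing $\Phi_a^\mu=\CG^\mu_{1/2}O_a$, we have
\begin{equation}\label{comm}
[\CG^\mu_s,O_a(z)]=\pa\big(z^{s+\frac12}\Phi^\mu_a\big)\,,\qquad
\{\CG^\mu_s,\Phi^\nu_a(z)\}=z^{s+\frac12}\,O_b\,\big(\delta^{\mu\nu}+\eta_x^{\mu\nu}J^x\big)^b{}_a\,.
\end{equation}
The $\eta_x$ are the real antisymmetric generators of the outer $SU(2)$, with $\eta_x^2=-1$. The $J^x$ form a quaternionic structure compatible with $C$.

Define $A^{\mu\nu}_{ab}=\eta_x^{\mu\nu}(CJ^x)_{ab}$, which is antisymmetric in each pair of indices. Invariance of the vacuum under $\CG_{-1/2}$ gives
\begin{equation}
\langle\Phi^\mu_a(z_1)\,\Phi^\nu_b(z_2)\rangle=\frac{\delta^{\mu\nu}C_{ab}+A^{\mu\nu}_{ab}}{z_{12}\,\bar z_{12}^2}\,.
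\end{equation}
We evaluate $\langle\mu|O_a(z_1)O_b(z_2)|\nu\rangle$ by commuting first $\CG^\nu_{-3/2}$ to the left and then $\CG^\mu_{3/2}$ to the right, using \eqref{comm}. The part antisymmetric in $a,b$ is
\begin{equation}\label{four}
\frac{A^{\mu\nu}_{ab}}{\bar z_{12}^2}\bigg[-\pa_1\frac{z_1}{z_{12}^2}+\pa_2\frac{z_2}{z_{12}^2}+\pa_1\pa_2\frac{z_1^3+z_2^3}{z_1z_2z_{12}}\bigg]
=\frac{A^{\mu\nu}_{ab}}{\bar z_{12}^2}\Big(\frac1{z_1^2}-\frac1{z_2^2}\Big)\,.
\end{equation}

On the unit cylinder, the derivative of the Hamiltonian with respect to $\psi^a$ is $V_a=\int_0^{2\pi}d\theta\,O_a$. Put $w=z_2/z_1$ and $|w|=e^{-t}$. The map to the cylinder multiplies \eqref{four} by $|z_1z_2|^2$, and turns it into
\begin{equation}
A^{\mu\nu}_{ab}\,(w-w^{-1})\sum_{k\geq1}k\,\bar w^k\,.
\end{equation}
Only the term $w\bar w$ survives the angular integrals, so
\begin{equation}
\langle\mu|V_a(t)V_b(0)|\nu\rangle-(a\leftrightarrow b)=8\pi^2A^{\mu\nu}_{ab}\,e^{-2t}\,.
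\end{equation}
A single energy level, two units above $|\nu\rangle$, thus contributes to the Berry curvature:
\begin{equation}\label{berry}
\CF^{\mu\nu}_{ab}=\frac{3}{2c_R}\sum_{E_k\neq E_\nu}\frac{\langle\mu|V_a|k\rangle\langle k|V_b|\nu\rangle-(a\leftrightarrow b)}{(E_k-E_\nu)^2}
=\frac{3\pi^2}{c_R}\,\eta^{\mu\nu}_x\,(CJ^x)_{ab}\,.
\end{equation}

In spacetime, local supersymmetry fixes the curvature of the $SU(2)_R$ connection in terms of the hypermultiplet metric and its quaternionic structure $\hat J^x$ \cite{BW}. With the normalization \eqref{bulk}, and up to a sign convention, it is
\begin{equation}\label{BW}
\CF^{\mu\nu}_{ab}=\tfrac12\,\eta_x^{\mu\nu}\,(\gamma\hat J^x)_{ab}\,.
\end{equation}
The factor $\frac12$ says that the $SU(2)_R$ holonomy around a holomorphic lump cancels the spinor holonomy, whose phase is half the deficit angle.

By the third assumption, \eqref{berry} and \eqref{BW} are equal. A positive quaternionic metric is determined by its three two-forms $\Omega^x$, since it equals $\pm\Omega^1(\Omega^2)^{-1}\Omega^3$. We conclude that
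\begin{equation}\label{zam}
C_{ab}=\frac{c_R}{6\pi^2}\,\gamma_{ab}\,.
\end{equation}
This is the non-renormalization statement for $(0,4)$ strings. It uses neither weak coupling nor large central charge.

As a check of the coefficient, take a free $T^4$ model with $\psi=g_{67}$. Then $O=(\pa X^6\bar\pa X^7+\pa X^7\bar\pa X^6)/\pi\alpha'$, and Wick contraction gives $C=1/2\pi^2$. This is \eqref{zam} with $c_R=6$ and with $\gamma=\frac12$ from \eqref{dR}.

\subsection{The decay rate}

We take the string long compared with the thermal wavelengths, which is the Cardy regime. Choose a modulus with $\gamma=1$, so that the canonical field is $\psi/\sqrt{8\pi G_N}$. As in \cite{Gubser}, the golden rule gives the cross section net of stimulated emission:
\begin{equation}
\sabs(\omega)=\frac{8\pi G_N\mathsf L}{2\omega}\,\big(1-e^{-\omega/T_H}\big)\int dt\,dy\;e^{i\omega t}\,\langle O(t,y)\,O(0)\rangle\,,
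\end{equation}
where $2/T_H=1/T_L+1/T_R$. Conformal symmetry and \eqref{zam} fix
\begin{equation}
\langle O(t,y)\,O(0)\rangle=\frac{c_R}{6\pi^2}\,\frac{(\pi T_L)^2}{\sinh^2\pi T_L(t+y-i0)}\,\frac{(\pi T_R)^2}{\sinh^2\pi T_R(t-y-i0)}\,.
\end{equation}
We change variables to $t\pm y$, with Jacobian $\frac12$, and use
\begin{equation}
\int dx\;e^{ikx}\frac{(\pi T)^2}{\sinh^2\pi T(x-i0)}=-\frac{2\pi k}{1-e^{-k/T}}
\end{equation}
at $k=\omega/2$. The result is
\begin{equation}\label{grey}
\sabs(\omega)=\frac{\pi}{3}\,G_N\mathsf L\,c_R\;\omega\;\frac{e^{\omega/T_H}-1}{(e^{\omega/2T_L}-1)(e^{\omega/2T_R}-1)}\,.
\end{equation}
As $\omega\to0$ this tends to $\frac{2\pi}3G_N\mathsf Lc_R(T_L+T_R)$. Since $S_{L,R}=\frac\pi6\mathsf L\,c_{L,R}T_{L,R}$, we obtain \eqref{mainmicro}. In the BPS limit $T_R\to0$,
\begin{equation}\label{bps}
\sabs=4G_NS\;\frac{c_R}{c_L}\,.
\end{equation}

We now compare with the macroscopic result. For the heterotic strings the central charges are \cite{hetc}
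\begin{equation}
\begin{aligned}
4d:&\quad c_L=6Q_5(nK+4)\,,&c_R&=6Q_5(nK+2)\,,\\
5d:&\quad c_L=6Q_5(n+3)\,,&c_R&=6Q_5(n+1)\,.
\end{aligned}
\end{equation}
Equation \eqref{bps} then reproduces \eqref{het} exactly.

A second family comes from M5-branes on a divisor $p$ of a Calabi-Yau threefold \cite{MSW}. With $p^3$ the triple self-intersection,\footnote{The centre of mass modes shift the central charges by charge-independent constants. This is a one-loop effect, which the classical calculation does not resolve.}
\begin{equation}
c_L=p^3+c_2\cdot p\,,\qquad c_R=p^3+\tfrac12c_2\cdot p\,,\qquad S=2\pi\sqrt{|q_0|\,c_L/6}\,.
\end{equation}
The macroscopic formula \eqref{main} gives
\begin{equation}
\sabs=G_NS\Big(1+\frac{3p^3+c_2\cdot p}{p^3+c_2\cdot p}\Big)=4G_NS\;\frac{c_R}{c_L}\,,
\end{equation}
again in agreement with \eqref{bps}. Note that $c_R$ was not an input to the macroscopic formula.

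Equation \eqref{mainmicro} also shows when $\sabs=4G_NS$ does hold. It holds when $c_L=c_R$, as for the $(4,4)$ D1-D5 string in its own Cardy limit, where the rate was known to be protected \cite{Maldacena}. It also holds in the non-supersymmetric extremal limit $T_L\to0$.

The microscopic argument of \cite{KM} uses the D1-D5 string at $n\ll Q_1Q_5$, far from its Cardy limit. It inserts the corrected entropy into a free gas on a long string, while keeping the leading order coupling to the bulk. Conformal symmetry does not fix the thermal correlator in that regime, so the argument does not control terms of relative order $1/n$.

\section{Discussion}\label{disc}

We close with the limits of these results and the questions they leave open.
\begin{enumerate}
\item The macroscopic derivation applies to actions of the form \eqref{I}. We have not proved that the string effective action takes this form to all orders. The calculation of \S\ref{check} at order $\alpha'$, and that of \S\ref{micro} in the Cardy limit, are independent of this assumption and support it.

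\item We required the probe to be a tensor multiplet that does not mix linearly with other fields. For a general quaternionic manifold with only two-derivative hypermultiplet couplings, as in \cite{CdWKM}, the fluctuations obey $\Box\psi=0$ in our frame and \eqref{main} follows directly. Higher derivative terms that mix such moduli with the background fields are not covered by \S\ref{static}.

\item Loops of massless fields are not included. We make no claim that \eqref{main} holds with the logarithmic corrections added to $S$. At energies comparable to the gap of the throat, one must also include the effects computed in \cite{quantum}.

\item For a small black hole the entropy is homogeneous of degree one in the charges, so \eqref{main} formally gives $\sabs=2G_NS$. The derivative expansion is not controlled there, and this value should be regarded as a conjecture.
\end{enumerate}

\end{document}
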